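\documentclass[reqno,tbtags,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of the existence of Sabitov polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The volume of a simplicial polyhedron in~$\R^n$, $n\ge 3$, satisfies a monic equation whose coefficients are polynomials in the squared edge lengths. This was established by I.\,Kh.~Sabitov for $n=3$ and by A.\,A.~Gaifullin, first for $n=4$ and then for all~$n$. The hard part of the general proof is the vanishing of a homology group of a complex attached to a valuation. We obtain this vanishing by a short induction on the number of vertices, in which the only computation is the inversion of a $2\times 2$ matrix. This gives a simpler proof of the theorem in dimension~$4$, and the same proof serves for every $n\ge 3$.
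\end{abstract}

\maketitle

\section{Introduction}\label{section_intro}

A theorem of I.\,Kh.~Sabitov~\cite{Sab96} from 1996 says that the combinatorial type and the edge lengths of a simplicial polyhedron in~$\R^3$ determine a monic polynomial equation for its volume. Consequently, flexible polyhedra keep their volume as they flex, as the \textit{Bellows Conjecture\/} had predicted. R.~Connelly, I.\,Kh.~Sabitov, and A.~Walz~\cite{CSW97} shortened the proof by means of places of fields. A.\,A.~Gaifullin extended the theorem to~$\R^4$ in~\cite{Gai11} and then, by a different method, to all higher dimensions in~\cite{Gai12}; see also the survey~\cite{Gai16}. The purpose of this paper is to prove the main theorem of~\cite{Gai11} more simply than is done in either~\cite{Gai11} or~\cite{Gai12}.

We use the notion of polyhedron adopted in~\cite{Gai11}, where it is attributed to A.\,L.~Fogelsanger. Let $S$ be a finite set. A \textit{$k$-chain\/} on~$S$ is an integral linear combination of oriented simplices $[v_0\ldots v_k]$ with vertices in~$S$, and a \textit{$k$-cycle\/} is a $k$-chain~$Z$ with $\partial Z=0$. Our chain complexes are augmented: the boundary of a vertex is the empty simplex, of dimension~$-1$. The simplices that occur in~$Z$, together with their faces, form the complex~$\supp(Z)$.

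\begin{defin}
Let $Z$ be an $(n-1)$-cycle. A \textit{polyhedron\/} $P:Z\to\R^n$ of combinatorial type~$Z$ is a map $\supp(Z)\to\R^n$ that is affine on each simplex. If $Z=\sum_i c_i\bigl[v^{(i)}_1\ldots v^{(i)}_n\bigr]$, then the \textit{generalized volume\/} of~$P$ is
\begin{equation}\label{eq_vol}
V_Z(P)=\frac1{n!}\sum_i c_i\det\Bigl(P\bigl(v^{(i)}_1\bigr),\ldots,P\bigl(v^{(i)}_n\bigr)\Bigr).
\end{equation}
\end{defin}

Self-intersections and degenerate faces are permitted. For an embedded connected closed hypersurface, \eqref{eq_vol} is the enclosed volume, up to sign. We write $l(P)$ for the collection of the squared lengths $l_{uv}(P)=\|P(u)-P(v)\|^2$ of the edges $[uv]\in\supp(Z)$, and $l$ for a collection of variables indexed by these edges.

\begin{theorem}[\cite{Sab96}, \cite{Gai11}, \cite{Gai12}]\label{theorem_main}
For every $n\ge 3$ and every $(n-1)$-cycle~$Z$, there is a polynomial
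$$
Q(V,l)=V^N+a_1(l)V^{N-1}+\cdots+a_N(l),\qquad a_j\in\Q[l],
$$
such that $Q(V_Z(P),l(P))=0$ for all polyhedra $P:Z\to\R^n$.
\end{theorem}

Such a~$Q$ is known as a \textit{Sabitov polynomial}. The case $n=4$ is the main theorem of~\cite{Gai11}. A continuous function on an interval that takes finitely many values is constant, so we get the Bellows Conjecture.

\begin{cor}
If $P_t:Z\to\R^n$, $0\le t\le 1$, is a continuous family of polyhedra with constant edge lengths and $n\ge 3$, then $V_Z(P_t)$ does not depend on~$t$.
\end{cor}

As in~\cite{CSW97} and~\cite{Gai11}, we pass to an algebraic form of the theorem. Put $K=\supp(Z)$ and let $S$ be the vertex set of~$K$. To each $v\in S$ attach a vector $x_v=(x_{v,1},\ldots,x_{v,n})$ of independent variables, and let $\Q(x)$ be the field of rational functions in all these variables. For all $u,v\in S$, adjacent or not, put
$$
l_{uv}=\sum_{i=1}^n(x_{u,i}-x_{v,i})^2.
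$$
Let $R_K\subset\Q(x)$ be the $\Q$-algebra generated by those~$l_{uv}$ for which $[uv]\in K$. Replacing $P(v)$ by~$x_v$ in~\eqref{eq_vol} gives an element $V_Z\in\Q(x)$. This element is defined for every $(n-1)$-cycle on~$S$ and depends linearly on the cycle.

\begin{theorem}\label{theorem_alg}
If $n\ge 3$ and $Z$ is an $(n-1)$-cycle with support~$K$, then $V_Z$ is integral over~$R_K$.
\end{theorem}

To deduce Theorem~\ref{theorem_main}, take a monic equation for~$V_Z$ over~$R_K$, write its coefficients as polynomials in the generators of~$R_K$, and substitute $P(v)$ for~$x_v$.

Theorem~\ref{theorem_alg} is proved in sections~\ref{section_dist}--\ref{section_proof}. Beyond linear algebra, the only result quoted is the textbook criterion for integrality in terms of valuations. Section~\ref{section_scheme} explains which parts of the argument come from earlier work. In section~\ref{section_int} we observe that the proof also yields the known refinement with integral coefficients.

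\section{Matrices of squared distances}\label{section_dist}

We need two classical facts, which are forms of the Cayley--Menger relation and of the Cayley--Menger formula. Denote by $(\cdot\,,\cdot)$ the standard bilinear form on~$\Q(x)^n$.

First, the identity $l_{uv}=(x_u,x_u)+(x_v,x_v)-2\sum_{i=1}^n x_{u,i}x_{v,i}$ presents the matrix $L=(l_{uv})_{u,v\in S}$ as a sum of $n+2$ matrices of rank at most~$1$. Hence
\begin{equation}\label{eq_rank}
\rank L\le n+2.
\end{equation}

Second, let $\eta=[v_0\ldots v_n]$ be an $n$-simplex on~$S$ and put $y_i=x_{v_i}-x_{v_0}$. By multilinearity of the determinant, $n!\,V_{\partial\eta}=\det(y_1,\ldots,y_n)$. Squaring gives the Gram determinant of $y_1,\ldots,y_n$. Since $2(y_i,y_j)=l_{v_0v_i}+l_{v_0v_j}-l_{v_iv_j}$, we obtain
\begin{equation}\label{eq_simplex}
2^n(n!)^2\,V_{\partial\eta}^2=\det\bigl(l_{v_0v_i}+l_{v_0v_j}-l_{v_iv_j}\bigr)_{i,j=1}^n.
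\end{equation}

\section{Scheme of the proof}\label{section_scheme}

A \textit{valuation\/} on a field~$F$ is a map $|\cdot|:F\to\Gamma\cup\{0\}$, where $\Gamma$ is a totally ordered Abelian group written multiplicatively and $0$ is smaller than every element of~$\Gamma$, such that
$$
|a|=0\Longleftrightarrow a=0,\qquad |ab|=|a|\,|b|,\qquad |a+b|\le\max(|a|,|b|).
$$
The elements with $|a|\le 1$ form a subring of~$F$, and $|a\pm b|=|a|$ whenever $|b|<|a|$. The following criterion is standard; see~\cite[Corollary~5.22 and Chapter~5, Exercise~30]{AM69}. The idea of applying it to volumes is due to~\cite{CSW97}.

\begin{lem}\label{lem_val}
Let $R$ be a subring of a field~$F$ and let $y\in F$. Suppose that $|y|\le 1$ for every valuation on~$F$ such that $|r|\le 1$ for all $r\in R$. Then $y$ is integral over~$R$.
\end{lem}

Let $A=(a_{uv})_{u,v\in S}$ be a symmetric matrix, indexed by a finite set~$S$, over a field with a valuation. We call $A$ \textit{admissible\/} if $|a_{vv}|\le 1$ for all $v\in S$. An admissible matrix determines a simplicial complex with vertex set~$S$:
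$$
\X(A)=\{\sigma\subset S: |a_{uv}|\le 1\text{ for all }u,v\in\sigma\}.
$$

\begin{lem}\label{lem_fill}
Let $k\ge 0$ and let $A$ be an admissible matrix with $\rank A\le 2k+1$. Then every $k$-cycle in~$\X(A)$ is the boundary of a chain in~$\X(A)$.
\end{lem}

We prove this lemma in section~\ref{section_proof}. The theorem follows from it at once.

\begin{proof}[Proof of Theorem~\ref{theorem_alg}]
Take a valuation on~$\Q(x)$ such that $|r|\le 1$ for all $r\in R_K$. The matrix~$L$ has zero diagonal, so it is admissible. Since $|l_{uv}|\le 1$ for all edges $[uv]\in K$, the cycle~$Z$ lies in~$\X(L)$. By~\eqref{eq_rank} and the assumption $n\ge 3$,
$$
\rank L\le n+2\le 2(n-1)+1.
$$
Lemma~\ref{lem_fill} therefore gives $Z=\sum_j c_j\,\partial\eta_j$, where $c_j\in\Z$ and the $\eta_j$ are $n$-simplices of~$\X(L)$. By~\eqref{eq_simplex}, $V_{\partial\eta_j}^2$ is a polynomial in the elements~$l_{uv}$, $u,v\in\eta_j$, with coefficients in $\Q\subset R_K$. These elements and coefficients all have valuation at most~$1$, so $|V_{\partial\eta_j}|\le 1$. As $V_Z=\sum_jc_jV_{\partial\eta_j}$, we get $|V_Z|\le 1$. It remains to apply Lemma~\ref{lem_val}.
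\end{proof}

Let us compare this with the earlier proofs. The argument in~\cite{Gai11} is a threefold induction whose step first shows that certain products $l_{uv}^sV_Z$ are integral. The factors~$l_{uv}^s$ are then removed with the help of the normalization of the variety of edge lengths and a codimension estimate. Neither step is needed here.

The closest work is~\cite{Gai12}. The complex~$\X(L)$, the statement that its homology vanishes in dimensions above~$n/2$, and the deduction of the theorem from this statement are all taken from there. To establish the vanishing, Gaifullin constructs special orderings of the simplices of each dimension, with different conditions for even and odd~$n$. He proves that two simplices of dimension above~$n/2$ with the same largest facet span a simplex, and uses this to collapse the complex to dimension at most~$n/2$ \cite[sections~6 and~7]{Gai12}. In~\cite{Gai17} he proves by the same technique an Archimedean counterpart for complex symmetric matrices with unit diagonal. So the relation between the rank of a matrix and the topology of such a complex is also his.

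Our contribution is the proof of Lemma~\ref{lem_fill}, which replaces those two sections and requires no orderings of simplices, no collapses, and no distinction of parities. It rests on one observation: \textit{if $a_{pq}$ is a largest entry of~$A$ and $|a_{pq}|>1$, then the link of~$p$ in~$\X(A)$ is~$\X(B)$ for an admissible matrix~$B$ with $\rank B\le\rank A-2$.} The diagonal of~$B$ need not vanish even if that of~$A$ does, which is why we work with all admissible matrices. The rest is the usual induction by link and deletion of a vertex, familiar in combinatorial topology (see, e.\,g.,~\cite{Ada12}).

\section{Proof of Lemma~\ref{lem_fill}}\label{section_proof}

For $U\subset S$, let $A_U$ be the principal submatrix of~$A$ indexed by~$U$. For a vertex~$p$ and a chain~$Y$, the cone $p*Y$ is defined by linearity from $p*[v_0\ldots v_j]=[p\,v_0\ldots v_j]$, a simplex with a repeated vertex being zero. It satisfies
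\begin{equation}\label{eq_cone}
\partial(p*Y)=Y-p*\partial Y.
\end{equation}

We use induction on the cardinality of~$S$, for all $k\ge 0$ simultaneously. Let $Z$ be a $k$-cycle in~$\X(A)$. If $S$ is empty, then $Z=0$. If $S$ is nonempty and $|a_{uv}|\le 1$ for all $u,v\in S$, then $\X(A)$ is a full simplex, and $Z=\partial(p*Z)$ for any $p\in S$. Otherwise, choose an entry $t=a_{pq}$ of~$A$ with the largest valuation. Then $|t|>1$, so $p\ne q$. Let
$$
U=\{u\in S\setminus\{p\}:|a_{up}|\le 1\}
$$
be the set of neighbours of~$p$; note that $q\notin U$. The link of~$p$, that is, the set of all $\sigma\not\ni p$ with $\sigma\cup\{p\}\in\X(A)$, is the complex~$\X(A_U)$.

\smallskip
\textit{1. Lowering the rank.} Write
$$
A_{\{p,q\}\cup U}=\begin{pmatrix}M&C^{\top}\\ C&A_U\end{pmatrix},\qquad
M=\begin{pmatrix}a_{pp}&t\\ t&a_{qq}\end{pmatrix}.
$$
Since $|a_{pp}a_{qq}|\le 1<|t|^2$, we have $|\det M|=|t|^2$. In particular, $M$ is invertible, and we can form the Schur complement
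$$
B=(b_{uv})_{u,v\in U}=A_U-CM^{-1}C^{\top},
$$
which is symmetric. Subtracting $CM^{-1}$ times the first block row from the second turns the latter into $(0\ \ B)$. Hence $2+\rank B\le\rank A\le 2k+1$. It follows that $k\ge 1$ and $\rank B\le 2(k-1)+1$.

For all $u,v\in U$, including $u=v$, we have
$$
a_{uv}-b_{uv}=\frac{a_{qq}a_{up}a_{vp}-t\,a_{up}a_{vq}-t\,a_{uq}a_{vp}+a_{pp}a_{uq}a_{vq}}{\det M}\,.
$$
Here $a_{pp}$, $a_{qq}$, $a_{up}$, $a_{vp}$ have valuation at most~$1$, while $a_{uq}$, $a_{vq}$ have valuation at most~$|t|$ by the choice of~$t$. So each term of the numerator has valuation at most~$|t|^2$, and $|a_{uv}-b_{uv}|\le 1$. Thus $|b_{uv}|\le 1$ if and only if $|a_{uv}|\le 1$. This shows that $B$ is admissible and that $\X(B)=\X(A_U)$ is the link of~$p$.

\smallskip
\textit{2. Removing the vertex~$p$.} Write $Z=p*Z_1+Z_2$, where the chains $Z_1$ and~$Z_2$ do not involve~$p$. Then $Z_1$ lies in the link of~$p$. By~\eqref{eq_cone}, the part of~$\partial Z$ that involves~$p$ is $-p*\partial Z_1$, so $Z_1$ is a $(k-1)$-cycle. The inductive hypothesis for~$B$ and $k-1$ gives a chain~$Y_1$ in the link of~$p$ with $\partial Y_1=Z_1$. The cone $p*Y_1$ lies in~$\X(A)$, and by~\eqref{eq_cone},
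$$
Z+\partial(p*Y_1)=Z_2+Y_1.
$$
This $k$-cycle does not involve~$p$, so it lies in $\X(A_{S\setminus\{p\}})$. The matrix $A_{S\setminus\{p\}}$ is admissible and has rank at most $2k+1$. By the inductive hypothesis again, $Z_2+Y_1=\partial Y_2$ for a chain~$Y_2$ in $\X(A_{S\setminus\{p\}})\subset\X(A)$. Therefore $Z=\partial(Y_2-p*Y_1)$.\qed

\begin{remark}
The bound $2k+1$ is sharp. If $|t|>1$ and $A$ is the direct sum of $k+1$ copies of $\left(\begin{smallmatrix}0&t\\ t&0\end{smallmatrix}\right)$, then $\rank A=2k+2$, and $\X(A)$ is the boundary of the $(k+1)$-dimensional cross-polytope, a $k$-sphere. For plane polygons we have $k=1$, while \eqref{eq_rank} gives only $\rank L\le 4$. This agrees with the fact that a quadrilateral with fixed side lengths can change its area.
\end{remark}

\section{Integral coefficients}\label{section_int}

Lemma~\ref{lem_fill} holds for every valuation, including those that are nontrivial on~$\Q$. We therefore also recover the following refinement, obtained in~\cite{CSW97} for surfaces in~$\R^3$ and in~\cite{Gai12} in general.

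\begin{theorem}
Under the assumptions of Theorem~\ref{theorem_alg}, the element $W_Z=2^{\lfloor n/2\rfloor}n!\,V_Z$ is integral over the ring $\Z[\,l_{uv}:[uv]\in K\,]$.
\end{theorem}

\begin{proof}
Let $D$ be the determinant in~\eqref{eq_simplex}. Then $W_{\partial\eta}^2=D$ for even~$n$, and $W_{\partial\eta}^2=D/2$ for odd~$n$. In the expansion of~$D$, mutually inverse permutations contribute equal terms. If $n$ is odd, then a permutation equal to its inverse has a fixed point~$i$, so its term contains the diagonal entry~$2l_{v_0v_i}$. Hence, for every~$n$, the element $W_{\partial\eta}^2$ is a polynomial with integral coefficients in the~$l_{uv}$, $u,v\in\eta$. The proof of Theorem~\ref{theorem_alg} now applies with $W$ in place of~$V$ and $\Z[\,l_{uv}:[uv]\in K\,]$ in place of~$R_K$.
\end{proof}

\end{document}
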